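# Which conical limit sets carry a doubling measure?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jones and Ward found a Fuchsian group whose quasiconformal conjugates have conical limit sets of every normalized length between 0 and 1. We show that for every Fuchsian group the set of lengths obtained in this way is $\{0\}$, $\{1\}$ or $[0,1]$. Length 1 occurs whenever the quotient surface has area growth exponent less than 1, and this threshold is sharp. It follows that Hopf's zero–one law fails for $K$-quasiconformal groups for every $K>1$. For complements of uniformly perfect subsets of the line we give a necessary and sufficient condition.

## 1. Results

Give the disc $\mathbb D$ the metric of curvature $-1$, and let $|\cdot|$ be normalized length on $\partial\mathbb D$. The conical limit set $L_c(\Gamma)$ of a group acting discontinuously on $\mathbb D$ is the set of nontangential accumulation points of an orbit. A measure is *$M$-doubling* if $\mu(I)\le M\mu(J)$ for all adjacent arcs $I,J$ of equal length. A set *carries* a measure if its complement is null. For a Fuchsian group $G$ put
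$$\Sigma(G)=\{\,|L_c(\varphi G\varphi^{-1})| : \varphi:\mathbb D\to\mathbb D\text{ quasiconformal}\,\}.$$
By theorems of Sullivan and Tukia, every quasiconformal group on $\mathbb D$ has the form $\varphi G\varphi^{-1}$ (see [JW, §1]).

**Previous results.** By Hopf and Sullivan, $|L_c(G)|$ is 0 if $\mathbb D/G$ has a Green function, and 1 otherwise. Garnett–Gehring–Jones and Tukia extended the zero–one law to quasiconformal groups on balls of dimension at least three (see [JW, §1]).

Jones and Ward [JW] proved that $\Sigma(G)=[0,1]$ when $G$ uniformizes the complement of the middle-thirds Cantor set. In their example $\delta=\dim_H L_c(G)<1$. By Hölder continuity, any conjugacy producing positive length therefore has dilatation at least $1/\delta$.

Later work, such as [BT], studies Hausdorff dimension and exponents of convergence of quasiconformal groups. To my knowledge, the Jones–Ward theorem has remained the best result on $\Sigma(G)$.

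We prove three theorems. The first replaces the zero–one law.

**Theorem 1.** *For every Fuchsian group $G$, the set $\Sigma(G)$ is $\{0\}$, $\{1\}$ or $[0,1]$.*

For a hyperbolic surface $X$, let
$$\kappa(X)=\liminf_{r\to\infty}r^{-1}\log\operatorname{Area}B(x_0,r)\in[0,1].$$

**Theorem 2.** *There are constants $K(a)$, $0<a<1$, with $K(a)\to1$ as $a\to0$, such that the following holds. Let $G$ be torsion-free with $\kappa(\mathbb D/G)<a<1$. Then $L_c(G)$ carries a doubling measure.*

*If also $|L_c(G)|=0$, then for each $\lambda\in[0,1]$ there is a $K(a)$-quasiconformal $\varphi$ with $|L_c(\varphi G\varphi^{-1})|=\lambda$, such that each element of $\varphi G\varphi^{-1}$ is bi-Lipschitz on $\partial\mathbb D$.*

**Corollary 3.**

(a) *For every $K>1$ and $\lambda\in[0,1]$ there is a $K$-quasiconformal group $\Gamma$ on $\mathbb D$ with $|L_c(\Gamma)|=\lambda$.*

(b) *If the surface $\mathbb D/G$ has injectivity radius bounded above, then $L_c(G)$ carries a doubling measure. This includes every nontrivial normal subgroup of a closed surface group.*

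The growth condition cannot be weakened. For every increasing $\psi(r)=o(r)$ there is a group of the first kind with $\Sigma(G)=\{0\}$ and $\operatorname{Area}B(x_0,r)\le e^{r-\psi(r)}$ for large $r$ (§7).

The last theorem settles the question for the class of domains containing the Jones–Ward example. A compact set $E$ with more than one point is *uniformly perfect* if the annuli in its complement that separate $E$ have bounded moduli.

**Theorem 4.** *Let $E\subset\mathbb R$ be compact and uniformly perfect, and let $G$ uniformize $\widehat{\mathbb C}\setminus E$. If $\dim_Hh(E)<1$ for some quasisymmetric $h:\mathbb R\to\mathbb R$, then $\Sigma(G)=[0,1]$. Otherwise $\Sigma(G)=\{0\}$.*

So any uniformly perfect linear set of dimension less than 1 can replace the Cantor set of [JW]. Zero length is not enough, by the examples in §7.

## 2. Preliminaries

We write $A\asymp B$ when $A/B$ is bounded above and below by positive constants.

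A doubling measure on the circle, or on an arc, has no atoms and satisfies the Lebesgue density theorem. For arcs $A\subset B$,
$$C^{-1}(|A|/|B|)^{\beta}\le\mu(A)/\mu(B)\le C(|A|/|B|)^{\alpha},\tag{1}$$
where $C$, $\beta$ and $\alpha\in(0,1]$ depend only on the doubling constant. We use two consequences.

**(D1)** Let $\xi$ be a $\mu$-density point of $Z$. If arcs $B_n$ satisfy $|B_n|\to0$ and $\operatorname{dist}(\xi,B_n)=O(|B_n|)$, then $\mu(Z\cap B_n)/\mu(B_n)\to1$.

**(D2)** Suppose $z_n\to\xi$ nontangentially, and for each $n$ some arc disjoint from $Z$ has harmonic measure at least $1/2$ at $z_n$. Then $\xi$ is not a $\mu$-density point of $Z$.

For (D2), note that the arc contains a subarc of length $\asymp1-|z_n|$ within distance $O(1-|z_n|)$ of $\xi$, and apply (D1).

Let $\mu$ be an $M$-doubling probability measure on the circle. Its distribution function lifts to an $M$-quasisymmetric map of $\mathbb R$ commuting with $x\mapsto x+1$. (For lengths between $1/2$ and $1$, pass to complementary arcs. Adding full periods only improves the ratio.) The Beurling–Ahlfors extension [BA] is $M^2$-quasiconformal and commutes with this translation. It descends to an $M^2$-quasiconformal map $\varphi$ of $\mathbb D$ with $|\varphi(A)|=\mu(A)$.

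Conversely, $A\mapsto|\varphi(A)|$ is doubling for every quasiconformal $\varphi$. Also $L_c(\varphi G\varphi^{-1})=\varphi(L_c(G))$ by [JW, §3]. Hence
$$\Sigma(G)=\{\mu(L_c(G)):\mu\text{ a doubling probability measure}\}.$$
This set is convex, because a convex combination of $M$-doubling measures is $M$-doubling.

## 3. Proof of Theorem 1

Call a probability measure $\sigma$ on an arc $I$ *$C$-standard* if it is $C$-doubling on $I$ and
$$C^{-1}\frac{|J|}{|I|}\le\sigma(J)\le C\frac{|J|}{|I|}\quad\text{for all arcs }J\subset I\text{ with }\operatorname{dist}(J,\partial I)\le|J|.\tag{2}$$
Making measures resemble length near endpoints, so that they can be glued, is an idea from [K] and [JW, §6]. We use two operations.

**Concatenation.** Partition $I$ into finitely many arcs $I_k$ with $C$-standard measures $\sigma_k$. Then $\sum(|I_k|/|I|)\sigma_k$ is $C^2$-standard.

Indeed, suppose $J$ lies within distance $|J|$ of an endpoint of some $I_k$. Then (2) applies to each piece $J\cap I_k$, so $J$ has mass within a factor $C$ of $|J|/|I|$. Two adjacent equal arcs either are both of this kind or lie in one $I_k$. The same argument gives a doubling measure from a partition of the circle.

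**Standardization.** If a $C$-doubling probability measure $\sigma$ on $I$ has $\sigma(A)\ge c$, then some $C'$-standard $\sigma'$ has $\sigma'(A)\ge c'$. Here $C'$ and $c'>0$ depend only on $C$ and $c$.

To see this, identify $I$ with $[0,1]$ and cut it at the points $2^{-n}$ and $1-2^{-n}$. On each piece $Q$, rescale $\sigma$ to have mass $|Q|$. If $\operatorname{dist}(J,\partial I)\le2|J|$, the pieces meeting $J$ have total length $O(|J|)$, and $J$ contains a definite fraction of a piece of length $\asymp|J|$. So $\sigma'(J)\asymp|J|$. A pair of adjacent equal arcs not covered by this estimate meets boundedly many pieces, whose scaling factors are comparable. Thus $\sigma'$ is standard. By (1), boundedly many central pieces contain all but $c/2$ of $\sigma$. On these the scaling factors are bounded below, which gives $\sigma'(A)\ge c'$.

**Lemma 5.** *Let $A$ be a Borel set. Suppose there are $C$ and $c>0$ such that every arc $I$ with $|I|\le1/4$ has a $C$-standard measure $\sigma_I$ with $\sigma_I(A)\ge c$. Then $A$ carries a doubling measure.*

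*Proof.* Choose a compact set $S_I$ with $\partial I\subset S_I\subset(A\cap I)\cup\partial I$ and $\sigma_I(S_I)\ge c/2$. Decompose $I\setminus S_I$ into Whitney intervals, namely the maximal dyadic subintervals $Q$ with $10|Q|\le\operatorname{dist}(Q,S_I)$. They satisfy $\operatorname{dist}(Q,S_I)\le21|Q|$. Define $\nu_I$ by iterating
$$\nu_I=\sigma_I|_{S_I}+\sum_Q\sigma_I(Q)\,\nu_Q.$$
After $n$ steps the unassigned mass is at most $(1-c/2)^n$. So $\nu_I$ is a nonatomic probability measure carried by $A$.

If $\operatorname{dist}(J,S_I)\le2|J|$, every $Q$ meeting $J$ has $|Q|\le0.3|J|$. Therefore
$$\sigma_I(\text{middle third of }J)\le\nu_I(J)\le\sigma_I(2J\cap I),$$
and so $\nu_I(J)\asymp\sigma_I(J)$. In particular all the measures $\nu_I$ satisfy (2) with a uniform constant.

Now let $J,J'\subset I$ be adjacent and of equal length. If both lie in one $Q$, replace $I$ by $Q$. This can happen only finitely often, so we may assume they do not. Put $d=\operatorname{dist}(J\cup J',S_I)$.

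If $d\le|J|$, the preceding estimate gives $\nu_I(J)\asymp\nu_I(J')$.

If $d>|J|$, the Whitney intervals meeting $J\cup J'$ have length $\asymp d$, so their ratios $\sigma_I(Q)/|Q|$ are comparable. One of their endpoints lies in $J\cup J'$. Applying (2) for $\nu_Q$ to each piece $J\cap Q$ and $J'\cap Q$ again gives $\nu_I(J)\asymp\nu_I(J')$.

So the $\nu_I$ are standard. Concatenate them over four quarter circles. ∎

By convexity, Theorem 1 follows from the next two claims. Write $L=L_c(G)$ and $N=\partial\mathbb D\setminus L$. Both sets are $G$-invariant. Let $\mu$ be a doubling probability measure.

**Claim 1: if $\mu(L)>0$, then $L$ carries a doubling measure.** Take a $\mu$-density point $\xi\in L$ of $L$, and $g_n\in G$ with $g_n0\to\xi$ nontangentially. Put $t_n=1-|g_n0|$.

Given $I$, one of its two end quarters, call it $I_n$, has distance at least $c_0|I|$ from $g_n^{-1}0$, where $c_0$ is absolute. For $|\zeta|=1$,
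$$|g_n'(\zeta)|=\frac{1-|g_n0|^2}{|\zeta-g_n^{-1}0|^2},\qquad|g_n\zeta-g_n0|^2=|g_n'(\zeta)|\,|g_n'(0)|.$$
So $|g_n'|$ varies by at most an absolute factor on $I_n$. Moreover $g_nI_n$ has length $\asymp t_n$ and lies within $O(t_n)$ of $\xi$, with constants depending on $I$.

By (D1), for large $n$ the measure $B\mapsto\mu(g_nB)/\mu(g_nI_n)$ on $I_n$ gives $L$ mass at least $1/2$. Its doubling constant depends only on $\mu$. Standardize it, concatenate with normalized length on $I\setminus I_n$, and apply Lemma 5.

**Claim 2: if $\mu(N)>0$, then $N$ carries a doubling measure.** If $|L|=0$, use length. So assume $|L|=1$. Consider the caps
$$I_g=\{\zeta\in\partial\mathbb D:|\zeta-g0|\le R(1-|g0|)\}.$$
The complement of $g^{-1}I_g$ is an arc of length $O(1/R)$. Fix $R$ so large that this arc always has length at most $1/2$ and $\mu$-measure at most $\mu(N)/2$.

On $I_g$, $|(g^{-1})'|$ varies by a factor of at most $R^2$. So the normalized restrictions of $g_*\mu$ to $I_g$ are uniformly doubling, and they give $N$ mass at least $\mu(N)/2$.

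By (D2), the set of points outside all $I_g$ with $|g0|>1-1/n$ has no Lebesgue density point in $L$. Hence almost every point lies in arbitrarily short caps. By Vitali's theorem, every arc $I$ contains finitely many disjoint caps of total length at least $|I|/2$. Standardize on these caps, concatenate with length on the rest of $I$, and apply Lemma 5. ∎

## 4. Proofs of Theorem 2 and Corollary 3

We add to Brownian motion a drift towards the base point, in analogy with Lyons's homesick random walks [L]. A drift larger than $\kappa$ makes the motion on the surface recurrent. A drift smaller than 1 keeps the exit distribution in the disc doubling.

For $|\beta|<1$ let
$$U_\beta(s)=\frac{\cos(\pi\beta/2)}{\pi}\int_{-\infty}^s\frac{e^{\beta t}}{\cosh t}\,dt.$$
This function increases from 0 to 1, and $U_\beta\to U_0$ uniformly as $\beta\to0$. For an arc $I$, let $s_I$ be the signed distance to the geodesic joining its endpoints, positive on the side of $I$. Then $U_0(s_I)$ is the ordinary harmonic measure of $I$.

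**Lemma 6.** *Let $f$ be smooth on $\mathbb D$ with $|\nabla f|\le a<1$ in the hyperbolic metric. The diffusion $Z_t$ generated by $\mathcal L=\Delta-\nabla f\cdot\nabla$ converges almost surely to a point $Z_\infty\in\partial\mathbb D$. The law $\omega_z$ of $Z_\infty$, starting from $z$, satisfies*
$$U_a(s_I(z))\le\omega_z(I)\le U_{-a}(s_I(z)).\tag{3}$$
*The measure $\omega_0$ is $M(a)$-doubling, where $M(a)\to1$ as $a\to0$.*

The last assertion is a boundary Harnack estimate of the type studied by Ancona [A]. To control the constant we prove it directly, adapting the iteration of De Silva and Savin [DS].

*Proof.* The drift is bounded, so the diffusion does not explode. Since $\Delta s_I=\tanh s_I$ and $|\nabla s_I|=1$,
$$\mathcal L\,U_\beta(s_I)=(\beta-\nabla f\cdot\nabla s_I)\,U_\beta'(s_I).$$
Thus $U_a(s_I(Z_t))$ is a bounded submartingale and $U_{-a}(s_I(Z_t))$ is a bounded supermartingale.

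Almost surely, then, $s_I(Z_t)$ converges in $[-\infty,\infty]$ for every arc with rational endpoints. The corresponding geodesics separate points of $\overline{\mathbb D}$, so $Z_t$ converges. The limit lies on the circle, because a nondegenerate diffusion cannot remain in a compact set. Letting $t\to\infty$ gives the lower bound in (3) for closed arcs and the upper bound for open arcs. The upper bound excludes atoms, so (3) holds for all arcs.

Let $I,J$ be adjacent arcs of equal length. By continuity we may assume they are shorter than semicircles. Pass to the upper half-plane so that $I=(-\infty,-1]$ and $J=[1,\infty)$. By symmetry the origin goes to the imaginary axis. It suffices to show that
$$w(z)=M\omega_z(J)-\omega_z(I)$$
is nonnegative on that axis.

For $r<1$ put $Q_r=[-r,r]\times(0,r]$ and $T_r=Q_r\cap\{\operatorname{Im}z\ge\delta r\}$, where $\delta<1/2$ is chosen below. For $\tau>0$, consider the statement
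$$P(r,\tau):\qquad w\ge-\tau\text{ on }Q_r\quad\text{and}\quad w\ge\tau\text{ on }T_r.$$
We claim that $P(r,\tau)$ implies $P(r/2,\tau/12)$.

Only points $z\in Q_{r/2}$ with $\operatorname{Im}z<\delta r$ need attention. Stop the diffusion from $z$ on leaving $(-r,r)\times(0,\delta r)$. Let $p$ be the probability of leaving through the top, and $q$ the probability of leaving through a vertical side. If neither happens, then $Z_\infty\notin I\cup J$. So $w(z)\ge(p-q)\tau$.

Each vertical side is at distance at least $s_0=\operatorname{arsinh}(1/(2\delta))$ from $z$. Optional stopping gives
$$q\le2U_{-a}(-s_0)/U_{-a}(0).$$
Fix $\delta=\delta(a)$ so that this is at most $1/12$. Then $w(z)\ge-\tau/12$.

Next, $\mathcal L(\operatorname{Im}z)^2\ge2(1-a)(\operatorname{Im}z)^2\ge0$, so $p+q\ge(\operatorname{Im}z/(\delta r))^2$. On $T_{r/2}$ this gives $p-q\ge\frac14-\frac16=\frac1{12}$. The claim follows. By iteration, $P(r,\tau)$ implies $w(iy)>0$ for $0<y\le r$.

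By (3), $\omega_z(J)\ge c(a)>0$ on $T_{1/2}\cup\{iy:y\ge1/2\}$. With $M=2/c(a)$ we obtain $P(1/2,1)$, and hence $w>0$ on the whole axis.

Finally, fix any $M>1$ and take $\delta=\delta(1/2)$. Let $u_0,v_0$ be the ordinary harmonic measures of $I,J$. Comparing Poisson kernels, choose $r$ so small that $u_0\le\sqrt M\,v_0$ on $Q_r$. Then $w_0=Mv_0-u_0$ is nonnegative on $Q_r$, and is at least some $2\tau>0$ on $T_r\cup\{iy:y\ge r\}$. By (3), $|w-w_0|\le\tau$ everywhere once $a$ is small enough. Then $P(r,\tau)$ holds and $w>0$ on the axis. ∎

**Proposition 7.** *Let $X=\mathbb D/G$ be a surface and let $0<a'<a<1$. Suppose there are compactly supported Lipschitz functions $\chi_n$ on $X$, equal to 1 on a fixed ball, with*
$$\int_X|\nabla\chi_n|^2e^{-a'd(x_0,\cdot)}\,dA\to0.\tag{4}$$
*Then $L_c(G)$ carries an $M(a)$-doubling probability measure $\omega$, and $g_*\omega\asymp\omega$ for each $g\in G$, with constants depending on $g$.*

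*Proof.* By smoothing the distance function, choose a smooth $f$ on $X$ with $|\nabla f|\le a$ and $|f-a'd(x_0,\cdot)|\le1$. By (4), a ball has zero capacity in the weighted manifold $(X,e^{-f}dA)$. This is equivalent to recurrence of the diffusion generated by $\Delta-\nabla f\cdot\nabla$; see [G].

Lift $f$ and the diffusion to $\mathbb D$. The lifted path visits $G\cdot B(0,1)$ at arbitrarily large times, and by Lemma 6 it tends to the circle. So it visits infinitely many of the balls $B(g0,1)$.

For $g\ne\mathrm{id}$, let $S_g$ be the arc cut off from 0 by the geodesic through $g0$ perpendicular to $[0,g0]$. Rays from 0 to $S_g$ pass within distance 1 of $g0$. By (3), $\omega_z(S_g)\ge U_a(-1)>0$ for $z\in B(g0,1)$.

Let $A_n$ be the union of the $S_g$ with $d(0,g0)\ge n$. The martingale $\omega_{Z_t}(A_n)$ converges almost surely to $\mathbf 1_{A_n}(Z_\infty)$, and its upper limit is positive. Hence $\omega=\omega_0$ is carried by $\bigcap_nA_n\subset L_c(G)$. Finally $g_*\omega_0=\omega_{g0}\asymp\omega_0$ by Harnack's inequality. ∎

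**Proof of Theorem 2.** Choose $a'$ with $\kappa(X)<a'<a$, and radii $r_n\to\infty$ with $e^{-a'r_n}\operatorname{Area}B(x_0,r_n)\to0$. Radial cutoffs between $r_n-1$ and $r_n$ satisfy (4), so Proposition 7 gives $\omega$.

If $|L_c(G)|=0$, put $\nu=\lambda\omega+(1-\lambda)|\cdot|$, as in [JW]. This measure is $M(a)$-doubling and gives $L_c(G)$ mass $\lambda$. Section 2 provides $\varphi$ with $K(a)=M(a)^2$. Since $g_*\nu\asymp\nu$, each $\varphi g\varphi^{-1}$ is bi-Lipschitz on the circle. ∎

**Proof of Corollary 3.** (a) A $\mathbb Z^3$-cover of a closed hyperbolic surface has polynomial growth, so $\kappa=0$. It has a Green function [LS], so $|L_c(G)|=0$. Apply Theorem 2 with $K(a)^2\le K$.

(b) Let $R$ bound the injectivity radius. The Dirichlet domain $\mathcal F$ centred at 0 is convex and contains no ball of radius $R+1$. Let $A_t$ be the set of directions whose point at distance $t$ from 0 lies in $\mathcal F$. These sets decrease with $t$, and
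$$\operatorname{Area}B(x_0,r)=2\pi\int_0^r|A_t|\sinh t\,dt.$$
Fix a large integer $b$. Suppose all $b$ children of some $b$-adic arc of generation $k\ge1$ meet $A_{(k+1)\log b}$. This gives points of $\mathcal F$ at radius $(k+1)\log b$, with consecutive distances at most $2\pi$. By convexity, $\mathcal F$ contains the sector of radius $(k+1)\log b-\pi$ over the middle half of the arc.

A ball of radius $R+1$ centred at distance $(k+\frac12)\log b$ from 0 subtends an angle $O_R(b^{-k-1/2})$. For $b$ large in terms of $R$, such a ball fits in the sector, which is a contradiction.

Thus $|A_{k\log b}|\le(1-1/b)^{k-1}$, and $\kappa\le\log(b-1)/\log b<1$. Theorem 2 applies. For a nontrivial normal subgroup of a closed surface group, the injectivity radius is finite, continuous and invariant under a cocompact group, so it is bounded. ∎

## 5. Theorem 4: reduction and sufficiency

Work in the upper half-plane $\mathbb H$. Let $F\subset\mathbb R$ be compact with at least three points. A *gap* is a component $e$ of $\widehat{\mathbb R}\setminus F$. Let $\gamma_e$ be the geodesic joining its endpoints, $H_e$ the open hyperbolic half-plane between $\gamma_e$ and $e$, and $r_e$ the reflection in $\gamma_e$.

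The convex hull of $F$ is $P=\mathbb H\setminus\bigcup_eH_e$. Its double along its sides is a complete hyperbolic surface $X_F=\mathbb H/G_F$. Here $G_F$ is the orientation-preserving subgroup of the group generated by the $r_e$.

**Lemma 8.** *If $F$ is uniformly perfect, then $X_F$ is quasiconformally equivalent to $\widehat{\mathbb C}\setminus F$.*

*Proof.* Since $F$ has no isolated points, any two gaps can be moved by a Möbius map to $(-R,-1)$ and $(1,R)$. The annulus $1<|z|<R$ separates the image of $F$, so $R$ is bounded. Hence the geodesics $\gamma_e$ are uniformly separated, and they have disjoint collars of a fixed width in $P$.

In suitable coordinates $H_e=\{0<\arg z<\pi/2\}$, and the collar is $\{\pi/2\le\arg z\le\pi/2+t\}$ with $t$ independent of $e$. Stretch the argument linearly onto $[0,\pi/2+t]$, keeping $|z|$ fixed. Use the identity outside the collars. This maps the interior of $P$ quasiconformally onto $\mathbb H$, and each $\gamma_e$ onto $e$. Extend by reflection. ∎

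The next two propositions do not need uniform perfectness.

**Proposition 9.** *If $\dim_HF<1$, then $L_c(G_F)$ carries a doubling measure.*

*Proof.* Move to the disc with $x_0=0$ in the interior of $P$, and take $\dim_HF<a'<1$. Cover $F$ by finitely many Euclidean discs $D(\zeta_j,\rho_j)$, centred on the circle, with $\sum\rho_j^{a'}$ arbitrarily small. Put
$$\chi(z)=\min\Big\{1,\ \min_j\big(|z-\zeta_j|/\rho_j-1\big)_+\Big\}$$
on both copies of $P$. This function has compact support in $X_F$ and equals 1 on a fixed ball.

The folding map $X_F\to P$ is 1-Lipschitz, so the weight in (4) is at most $(1-|z|)^{a'}$. By conformal invariance of $|\nabla\chi|^2dA$, the integral in (4) is at most $C\sum\rho_j^{a'}$. Apply Proposition 7. ∎

**Proposition 10.** *If $L_c(G_F)$ carries a doubling measure, then $\dim_Hh(F)<1$ for some quasisymmetric $h:\mathbb R\to\mathbb R$.*

This is proved in §6.

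**Proof of Theorem 4.** Quasiconformal equivalences of surfaces lift to conjugacies, so they preserve $\Sigma$. A quasisymmetric $h$ extends quasiconformally to the sphere, and $h(E)$ is again uniformly perfect. By Lemma 8,
$$\Sigma(G)=\Sigma(G_E)=\Sigma(G_{h(E)}).$$
Uniformly perfect sets have positive capacity [P], so $0\in\Sigma(G)$. By Propositions 9 and 10, $1\in\Sigma(G)$ exactly when some $h(E)$ has dimension less than 1. Theorem 1 finishes the proof. ∎

## 6. Proof of Proposition 10

We fold a $\mu$-random geodesic ray into a billiard path in $P$. From its expected numbers of visits at each position and scale we build a new doubling measure, which compresses $F$.

Normalize so that $F\subset[0,1)$. Let $e_\infty$ be the gap containing $\infty$, and put $o=-1+i$. Let $\mu$ be a probability measure carried by $L_c(G_F)$ that is $D$-doubling when arcs are measured by harmonic measure at $o$. Constants denoted $C$ depend only on $D$ and on any indicated subscripts.

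### Step 1. Itineraries

For $\xi\notin e_\infty$, start with $w_0=\mathrm{id}$. If $w_i^{-1}\xi$ lies in a bounded gap $e$, put $w_{i+1}=w_ir_e$. Otherwise stop. The $w_i$ are reduced words in the reflections of the bounded gaps.

Let $e(w)$ be the gap of the last letter of $w$, with $e(\mathrm{id})=e_\infty$. Apart from countably many $\xi$, a reduced word $w$ occurs in the itinerary of $\xi$ exactly when $w^{-1}\xi\notin e(w)$.

We claim that almost every itinerary stops with $w_i^{-1}\xi\in e_\infty$. Let $Z$ be the set where this fails, and fix an interior point $o'$ of $P$. For $\xi\in Z$, the ray $[o',\xi)$ runs through the tiles $w_iP$ and crosses no $G_F$-translate of $\gamma_{e_\infty}$.

If $\xi$ is conical, choose $p\in\gamma_{e_\infty}$ and $g_n\in G_F$ with $g_np\to\xi$ nontangentially. The open arc cut off from $o'$ by $g_n\gamma_{e_\infty}$ misses $Z$, and has harmonic measure $1/2$ at $g_np$. By (D2), $\mu(Z)=0$, which proves the claim.

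Fix $\varepsilon>0$. For a finite set $\mathcal T$ of words, containing $\mathrm{id}$ and closed under taking prefixes, put $\xi^*=w^{-1}\xi$, where $w$ is the last word of the itinerary that lies in $\mathcal T$. By the claim, we can choose $\mathcal T$ so that the measure
$$\theta(A)=\mu\{\xi\notin e_\infty:\xi^*\in A\setminus e_\infty\}$$
has total mass at most $\varepsilon$.

### Step 2. Jumps

For $w\in\mathcal T$ put
$$y_w=w^{-1}o\in H_{e(w)},\qquad x_w=\operatorname{Re}y_w\in e(w),\qquad\mu_w(A)=\mu(wA).$$
Then $\mu_w$ is $D$-doubling with respect to harmonic measure at $y_w$.

A *jump* is a pair $(w,\xi)\in\mathcal T\times\mathbb R$. It starts at $x_w$, ends at $\xi$, and *crosses* the points between them. Its *length* is $|y_w-\xi|$, which is at least $|x_w-\xi|$. Define a finite measure on jumps by
$$\Pi(\{w\}\times A)=\mu_w(A\setminus e(w)).$$

Let $B=[u,u']$ with $u,u'\in F$. Let $\mathrm{In}(B)$ be the $\Pi$-mass of jumps starting outside $B$ and ending in $B$. Let $\mathrm{Out}(B)$ be the mass of jumps starting in $B$ and ending outside it.

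Along an itinerary, $w_i^{-1}\xi$ and $x_{w_{i+1}}$ lie in the same gap, and $x_{\mathrm{id}}\notin B$. So the sum of $\mathbf 1_B(w_i^{-1}\xi)-\mathbf 1_B(x_{w_i})$ over the $w_i\in\mathcal T$ telescopes to $\mathbf 1_B(\xi^*)$. Integrating gives
$$\mathrm{In}(B)=\mathrm{Out}(B)+\theta(B).\tag{5}$$

### Step 3. Shadows

Let $m_w(z)$ be the $\mu_w$-measure of the set of $\xi$ for which the ray $[y_w,\xi)$ passes within distance 1 of $z$. Put $m=\sum_{w\in\mathcal T}m_w$.

The shadow of $B(z,R)$ from $y$ is an arc whose harmonic measure at $y$ is $\asymp e^{-d(y,z)}$, with constants depending on $R$. So (1) gives the following.

**(S1)** The set of $\xi$ for which $[y_w,\xi)$ passes within distance $R$ of $z$ has $\mu_w$-measure at most $C_Rm_w(z)$. In particular $m_w(z')\le C_Rm_w(z)$ if $d(z,z')\le R$.

**(S2)** If $z'$ is within distance 1 of the segment $[y_w,z]$, then $m_w(z)\le Ce^{-\alpha d(z,z')}m_w(z')$.

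We also need an elementary geometric fact.

**(S3)** If $0<t\le|y-\xi|$, then $[y,\xi)$ passes within distance 1 of $\xi+it$. If also $t\ge\operatorname{Im}y$, it passes within an absolute distance of $\operatorname{Re}y+it$.

The first statement is immediate after applying $z\mapsto-1/(z-\xi)$. For the second, use thinness of the triangle with vertices $y,\xi,\infty$. The point $\operatorname{Re}y+it$ is close either to $[y,\xi)$ or to the vertical line over $\xi$. In the latter case it is close to $\xi+it$.

### Step 4. The main estimate

Let $b\ge100$ be a multiple of 10, to be fixed below. We use half-open $b$-adic subintervals of $[0,1)$. Write $k(J)$ for the generation of $J$, and $J_1,\dots,J_b$ for its children from left to right. Call $J_2,\dots,J_{b-1}$ the *inner* children. Let $z_J$ be the point at height $|J|$ above the midpoint of $J$.

Let $N_t(u)$ be the $\Pi$-mass of jumps of length at most $t$ that cross $u$. For $J$ meeting $F$, define
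$$V(J)=m(z_J)+\inf_{u\in F\cap J}N_{|J|}(u)>0.$$
The second term records paths that pass underneath $z_J$ in small jumps.

If a child $J'$ of $J$ meets $F$, then
$$V(J)\le C_bV(J').\tag{6}$$
For the first term of $V(J)$ this is (S1). For the second, consider a jump crossing $u\in F\cap J'$ with length in $(|J'|,|J|]$. By (S3), its ray passes within a distance depending only on $b$ of $z_{J'}$. Hence $N_{|J|}(u)\le N_{|J'|}(u)+C_bm(z_{J'})$, which proves (6).

**Lemma 11.** *Suppose every inner child of $J$ meets $F$, and put $S=\sum_{j=2}^{b-1}V(J_j)$. Then*
$$V(J)\le C_1b^{-\alpha/2}S+C_1\theta(J),$$
*where $C_1$ depends only on $D$.*

*Proof.* Rescale so that $J=[0,1)$.

*Jumps starting in the middle of $J$.* A gap meeting $[0.1,0.9]$ has length at most $2/b$. So if $x_w\in[0.1,0.9]\cap J_j$, then $\operatorname{Im}y_w\le1/b$. For such $w$ and any $t\ge1/b$, (S1)–(S3) give
$$\mu_w\{\xi:|y_w-\xi|\ge t\}\le Cm_w(x_w+it)\le C(bt)^{-\alpha}m_w(z_{J_j}).$$
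Also $m_w(z_J)\le Cm_w(x_w+i)$. Summing over $w$, we get
$$\Pi\{x_w\in[0.1,0.9],\ \text{length}\ge t\}\le C(bt)^{-\alpha}S\qquad(t\ge1/b),\tag{7}$$
$$\sum_{x_w\in[0.1,0.9]}m_w(z_J)\le Cb^{-\alpha}S.\tag{8}$$

*An interval with small outflow.* Put $\rho=b^{-1/2}\le0.1$. In each child $J_j\subset[0.2,0.8)$, choose $u_j\in F$ with $N_{1/b}(u_j)\le V(J_j)$. A jump with length in $(1/b,\rho]$ crosses at most $3b\rho$ of these points. If it crosses any, it starts in $[0.1,0.9]$. By (7) with $t=1/b$,
$$\sum_jN_\rho(u_j)\le S+Cb\rho S\le Cb\rho S.$$
By averaging, there are $u\in F\cap[0.2,0.3)$ and $u'\in F\cap[0.7,0.8)$ with $N_\rho(u)+N_\rho(u')\le C\rho S$.

Put $B=[u,u']$. A jump leaving $B$ crosses $u$ or $u'$. Using (7) for jumps longer than $\rho$, and then (5), we obtain
$$\mathrm{Out}(B)\le Cb^{-\alpha/2}S,\qquad\mathrm{In}(B)\le Cb^{-\alpha/2}S+\theta(J).\tag{9}$$

*The first term of $V(J)$.* Suppose $x_w\notin B$. By (S3), all rays from $y_w$ to $[0.4,0.6]$ pass within an absolute distance of $z_J$. The harmonic measure of $[0.4,0.6]$ at $y_w$ is
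$$\asymp\frac{\operatorname{Im}y_w}{|y_w-\frac12|^2}\asymp e^{-d(y_w,z_J)}.$$
By doubling, $m_w(z_J)\le C\mu_w([0.4,0.6])$. The gap $e(w)$ is disjoint from $B$, so $m_w(z_J)\le C\,\Pi(\{w\}\times B)$. Sum over these $w$, and use (8) for the others:
$$m(z_J)\le C\,\mathrm{In}(B)+Cb^{-\alpha}S.\tag{10}$$

*The second term of $V(J)$.* Almost every jump crossing $u$ enters $B$, leaves $B$, or crosses all of $B$. In the last case, if its length is at most 1, then by (S3) its ray passes within an absolute distance of $z_J$. Hence
$$N_1(u)\le\mathrm{In}(B)+\mathrm{Out}(B)+Cm(z_J).$$
Together with (9) and (10), this proves the lemma. ∎

Fix $b$ with $C_1b^{-\alpha/2}\le1/4$. By (6), fix $c\in(0,1/b]$ such that $V(J')\ge2cV(J)$ whenever a child $J'$ of $J$ meets $F$. Neither $b$ nor $c$ depends on $\varepsilon$ or $\mathcal T$.

Call an interval $J$ meeting $F$ *stopped* if $V(J)\le2C_1\theta(J)$. If $J$ is not stopped and all its inner children meet $F$, Lemma 11 gives
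$$\sum_{j=2}^{b-1}V(J_j)\ge2V(J).\tag{11}$$

### Step 5. Construction of the quasisymmetric map

Let $\mathcal M$ be the class of probability measures on $[0,1)$ in which every $b$-adic interval gives exactly the fraction $c$ of its mass to each end child, and at least $c$ to each inner child.

The periodic extension of such a measure is doubling, as in Kahane's construction [K]. Indeed, two adjacent intervals of one generation descend from adjacent siblings, or from adjacent unit intervals, through end children only. Their masses therefore have ratio at most $1/c$. Any two adjacent intervals of equal length at most 1 can be compared through a bounded chain of such intervals, and periodicity handles longer ones.

**Claim.** *For every $\eta>0$ there are $\nu\in\mathcal M$ and a finite cover $\mathcal C$ of $F$, by disjoint $b$-adic intervals meeting $F$, such that*
$$\sum_{J\in\mathcal C}2^{k(J)/2}\nu(J)<\eta.\tag{12}$$

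For each unstopped $J$ meeting $F$, choose admissible fractions $p_j$ so that
$$p_j\le\frac{V(J_j)}{2V(J)}\quad\text{for every child }J_j\text{ meeting }F.$$
This is possible for the following reasons. All these upper bounds are at least $c$. If some inner child misses $F$, give it the fraction $1-(b-1)c$ and give $c$ to the others. If not, the upper bounds for the inner children sum to at least 1 by (11), while $bc\le1$. At all other intervals choose any admissible fractions.

We have $V([0,1))\ge m_{\mathrm{id}}(z_{[0,1)})=:v_0>0$, and $v_0$ is independent of $\varepsilon$. If $J$ meets $F$ and has no stopped proper ancestor, then
$$\nu(J)\le2^{-k(J)}V(J)/v_0.$$

Cover $F$ by the maximal stopped intervals of generation less than $n$, together with the remaining intervals of generation $n$ that meet $F$. The stopped intervals are disjoint, so they contribute at most $2C_1\varepsilon/v_0$ to (12).

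For the others, note that $\sum_{k(J)=n}V(J)\le C\,\#\mathcal T$. This holds because a ray meets boundedly many of the balls $B(z_J,1)$ of one generation, and a jump of length at most $b^{-n}$ crosses points of at most two intervals of generation $n$. So these intervals contribute at most $C2^{-n/2}\,\#\mathcal T/v_0$. Choosing first $\varepsilon$ small and then $n$ large proves the claim.

Now let $I$ be any $b$-adic interval meeting $F$, and apply the claim with $\eta=c^{k(I)}/2$. Since $\nu(I)\ge c^{k(I)}$, no member of $\mathcal C$ contains $I$. The members properly contained in $I$ therefore cover $F\cap I$, and
$$\sum_{J\in\mathcal C,\ J\subset I}2^{(k(J)-k(I))/2}\,\frac{\nu(J)}{\nu(I)}\le\frac12.$$

Start with $I=[0,1)$. Use the fractions of this measure from $I$ down to the covering intervals, repeat inside each covering interval, and continue. Fill in all other fractions admissibly. The result is a single measure $\nu_*\in\mathcal M$ and covers $\mathcal C_n$ of $F$ with
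$$\sum_{J\in\mathcal C_n}2^{k(J)/2}\nu_*(J)\le2^{-n}.$$

Let $h$ be the distribution function of the periodic extension of $\nu_*$. It is quasisymmetric. Define $s\in(0,1)$ by $c^{s-1}=\sqrt2$. Since $\nu_*(J)\ge c^{k(J)}$,
$$\sum_{J\in\mathcal C_n}|h(J)|^s=\sum_{J\in\mathcal C_n}\nu_*(J)^s\le\sum_{J\in\mathcal C_n}2^{k(J)/2}\nu_*(J)\to0.$$
Hence $\dim_Hh(F)\le s<1$. ∎

## 7. Sharpness of the growth condition

Let $\psi\ge0$ be increasing with $\psi(r)=o(r)$. Choose $c_n\in(0,1/3]$ tending to 0 so slowly that
$$s_n:=c_1+\dots+c_n\ge\psi(2n)+\log n\quad\text{for large }n.$$
Let $F\subset[0,1]$ be the Cantor set obtained by removing the middle fraction $c_n$ of each interval at step $n$. Its intervals of generation $n$ have length $l_n=2^{-n}\prod_{k\le n}(1-c_k)$, so $l_{n+1}\ge l_n/3$. The set $F$ is uniformly perfect and has length zero.

Hakobyan [H, §3] proved that a middle-interval Cantor set with $\big(\prod_{k\le n}(1-c_k)\big)^{1/n}\to1$ satisfies $\dim_Hh(F)=1$ for every quasisymmetric $h:\mathbb R\to\mathbb R$. By Proposition 10 and Theorem 1, $\Sigma(G_F)=\{0\}$.

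Every $z\in P$ satisfies $\operatorname{dist}(\operatorname{Re}z,F)\le\operatorname{Im}z\le1/2$. So the part of $P$ between heights $l_{k+1}$ and $l_k$ has area at most $3l_k2^k/l_{k+1}\le9\cdot2^k$.

Fix $x_0\in P$. The ball $B(x_0,r)\subset X_F$ folds into the region $\operatorname{Im}z\ge e^{-r}\operatorname{Im}x_0$. Let $n$ be least with $l_n\le e^{-r}\operatorname{Im}x_0$. Then $l_n\asymp e^{-r}$ and $2n\ge r$. Therefore, for large $r$,
$$\operatorname{Area}B(x_0,r)\le C2^n\le Ce^{-s_n}/l_n\le C'e^{r-s_n}\le e^{r-\psi(r)}.$$
The area is $o(e^r)$, so $X_F$ contains no half-plane, and $G_F$ is of the first kind. ∎

## References

[A] A. Ancona, Negatively curved manifolds, elliptic operators, and the Martin boundary, *Ann. of Math.* 125 (1987).

[BA] A. Beurling and L. Ahlfors, The boundary correspondence under quasiconformal mappings, *Acta Math.* 96 (1956).

[BT] P. Bonfert-Taylor and E. C. Taylor, Hausdorff dimension and limit sets of quasiconformal groups, *Michigan Math. J.* 49 (2001).

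[DS] D. De Silva and O. Savin, A short proof of boundary Harnack principle, *J. Differential Equations* 269 (2020).

[G] A. Grigor'yan, Analytic and geometric background of recurrence and non-explosion of the Brownian motion on Riemannian manifolds, *Bull. Amer. Math. Soc.* 36 (1999).

[H] H. Hakobyan, Conformal dimension: Cantor sets and moduli, arXiv:0808.2672.

[JW] P. W. Jones and L. A. Ward, Fuchsian groups, quasiconformal groups, and conical limit sets, *Trans. Amer. Math. Soc.* 352 (2000); arXiv:math/9604224.

[K] J.-P. Kahane, Trois notes sur les ensembles parfaits linéaires, *Enseign. Math.* 15 (1969).

[L] R. Lyons, Random walks and the growth of groups, *C. R. Acad. Sci. Paris Sér. I* 320 (1995).

[LS] T. Lyons and D. Sullivan, Function theory, random paths and covering spaces, *J. Differential Geom.* 19 (1984).

[P] Ch. Pommerenke, Uniformly perfect sets and the Poincaré metric, *Arch. Math.* 32 (1979).
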